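\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hH}{\widehat{H}}

\title{Exact Asymptotics of Correlations in a Non-Monotonic Toral Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthogonal tents map follows a horizontal tent shaped shear of the 2-torus with a vertical one. Myers Hill, Sturman and Wilson bounded its correlations by $\OO(1/n)$. We find the leading term for every pair of H\"older observables. It equals $\kappa/n$, where $\kappa=\frac1{32}\cdot\frac{24+7\log7}{24-7\log7}$, times a bilinear form of rank four built from the averages of the observables along four periodic line segments. For H\"older exponent $\alpha<1$ the remainder is $\OO(n^{-1-\alpha})$, and this order is optimal. We deduce the asymptotics of the mix-norm of an advected scalar.
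\end{abstract}

\section{Introduction}

How quickly a map $T$ preserving a probability measure $\mu$ forgets its initial state is recorded by the \emph{correlation function}
\[ C_n(\varphi,\psi)=\int(\varphi\circ T^n)\,\psi\d\mu-\int\varphi\d\mu\int\psi\d\mu. \]
When orbits can linger near a non-hyperbolic set, $C_n$ typically decays like a power of $n$. Upper bounds usually come from the towers of Young \cite{You98,You99}, built over a uniformly hyperbolic return map as in \cite{Mar04,CZ05,CZ08}. This gives $C_n=\OO(1/n)$ for stadium billiards and for linked twist maps \cite{SS14}.

The true size of $C_n$ is harder to find. Sarig \cite{Sar02} and Gou\"ezel \cite{Gou04} obtained asymptotics for expanding maps by operator renewal theory. Bruin, Melbourne and Terhesiu \cite{BMT21} extended the method to hyperbolic maps, proving $C_n\sim c\,n^{-1}\int\varphi\int\psi$ for stadia, cusps and semidispersing billiards; see also the coupling approach of \cite{VZ16}. These asymptotics concern observables supported in the domain of the return map, so they exclude observables which see the region where orbits linger. For general observables on stadia and tables with cusps, the nonstandard limit theorems of \cite{BG06,BCD11} show that $nC_n$ need not tend to zero, but do not give its limit.

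We consider a model of laminar mixing on $\tor=\mathbb{R}^2/\Z^2$, with Lebesgue measure $\mu$. Let $f(t)=2\operatorname{dist}(t,\Z)$ and
\[ F(x,y)=(x+f(y),y),\qquad G(x,y)=(x,y+f(x)),\qquad H=G\circ F. \]
This is the \emph{orthogonal tents map} (OTM), one of the alternating wedge flows studied numerically in \cite{CRWZ}. It has four periodic line segments,
\[ l_1=\big[(0,\tfrac34),(\tfrac14,1)\big],\quad l_2=\big[(\tfrac14,\tfrac12),(\tfrac12,\tfrac34)\big],\quad l_3=\big[(\tfrac12,\tfrac14),(\tfrac34,0)\big],\quad l_4=\big[(\tfrac34,\tfrac12),(1,\tfrac14)\big], \]
exchanged as $l_1\leftrightarrow l_2$ and $l_3\leftrightarrow l_4$. Their presence slows mixing to an algebraic rate, as noticed in \cite{CRWZ}. Myers Hill, Sturman and Wilson \cite{MSW23} proved that $H$ is Bernoulli and that $C_n=\OO(1/n)$ for H\"older observables. We know of no earlier determination of the leading term for any class of observables.

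Let $\nu_i$ be normalised length on $l_i$, and put
\[ \langle\varphi\rangle_i=\int\varphi\d\nu_i-\int\varphi\d\mu,\qquad Q_n(\varphi,\psi)=\sum_{i=1}^4\langle\varphi\circ H^n\rangle_i\,\langle\psi\rangle_i. \]
The form $Q_n$ depends only on the parity of $n$: it pairs $l_i$ with itself for even $n$, and with $H(l_i)$ for odd $n$. Write $\|\cdot\|_\alpha$ for the norm of $C^\alpha(\tor)$, and define
\[ \theta=\frac{7\log7}{24},\qquad \kappa=\frac1{32}\,\frac{1+\theta}{1-\theta}\approx0.1133. \]
We prove the following.

\begin{thm}\label{thm:main}
For every $0<\alpha<1$ there is $C>0$ such that the correlations of $H$ satisfy
\[ \Big|C_n(\varphi,\psi)-\frac{\kappa}{n}\,Q_n(\varphi,\psi)\Big|\le\frac{C\,\|\varphi\|_\alpha\|\psi\|_\alpha}{n^{1+\alpha}} \]
for all $\varphi,\psi\in C^\alpha(\tor)$ and $n\ge1$. The remainder is optimal: there are $\varphi\in C^\infty$, $\psi\in C^\alpha$ with $Q_n(\varphi,\psi)\equiv0$ and $\liminf n^{1+\alpha}C_n(\varphi,\psi)>0$.
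\end{thm}

Thus $C_n(\varphi,\varphi)$ fails to be $o(1/n)$ precisely when some $\langle\varphi\rangle_i$ is non-zero. For example $C_n(\varphi,\varphi)\sim16\kappa/(\pi^2n)$ for $\varphi=\sin2\pi y$. For $\varphi=\cos2\pi y$ there is an extra factor $(-1)^n$, and for $\varphi=\cos4\pi y$ the decay is faster than $n^{-s}$ for every $s<2$. Observables vanishing on the segments have $nC_n\to4\kappa\int\varphi\int\psi$.

In fluid applications one often measures mixing by the \emph{mix-norm} $\|g\|_{-1}$, the supremum of $\int\varphi g$ over smooth $\varphi$ with $\int\varphi\d\mu=0$ and $\|\nabla\varphi\|_{L^2}\le1$. In this norm an advected scalar collapses onto the segments.

\begin{cor}\label{cor:mix}
If $\psi$ is H\"older with mean zero, then
\[ \Big\|\,n\,\psi\circ H^{-n}-\kappa\sum_i\langle\psi\rangle_i\,H^n_*\nu_i\Big\|_{-1}\to0. \]
Hence $n\|\psi\circ H^{-n}\|_{-1}\to\kappa\|\sum_i\langle\psi\rangle_i\nu_i\|_{-1}$, which is positive unless all four $\langle\psi\rangle_i$ vanish.
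\end{cor}

The constant has a simple origin. Up to a symmetry, an orbit close to $l_i$ slides along it and bounces at the ends. Each bounce multiplies its speed by a factor $Y$ that is nearly uniform on $[1/7,7]$, and $\theta$ is the mean of $1/Y$. Orbits with no bounce before time $n$ carry mass $1/(32n)$, and those with $j\ge1$ bounces carry mass $2\theta^j/(32n)$. Modelling successive long excursions by a Markov chain is an idea from \cite{BG06,CZ08}, and the factor $(1+\theta)/(1-\theta)$ appears for the stadium in \cite{BG06,BMT21}, with $\theta=\frac34\log3$. The ratio $7$ was found in \cite{MSW23}.

Section \ref{sec:lit} collects the results that we quote. In section \ref{sec:local} we describe the motion near the segments, and in section \ref{sec:trapped} we compute the contribution of orbits trapped there. Section \ref{sec:infrequent} shows that these account for nearly all infrequently returning orbits. In section \ref{sec:decay} we show that the other orbits are negligible and prove Theorem \ref{thm:main} and Corollary \ref{cor:mix}. Section \ref{sec:final} contains closing comments. Null sets are ignored throughout, and $C$ denotes a constant which may change from line to line.

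\section{Some results from the literature}\label{sec:lit}

Let $A_1,A_2,A_3,A_4$ be the preimages under $F$ of the lower left, lower right, upper left and upper right quarters of the unit square. The \emph{itinerary} of an orbit is the sequence of sets $A_j$ that it visits. Following \cite{MSW23}, put
\[ \sigma=H(A_1)\cup H(A_4)\cup H(A_2\cap H(A_3))\cup H(A_3\cap H(A_2)). \]
So an orbit visits $\sigma$ just after each symbol $1$ or $4$, and just after each switch $23$ or $32$. Let $R$ be the first return time to $\sigma$ and $H_\sigma=H^R$ the return map.

\begin{thm}[{\cite[Theorems 4 and 5]{MSW23}}]\label{thm:msw}
The map $H$ is Bernoulli with respect to $\mu$. The map $H_\sigma$, with normalised Lebesgue measure, is modelled by a Young tower with exponential tails.
\end{thm}

We use the tower in its usual symbolic form \cite{You98,BMT21}. There are a countable alphabet $\mathcal A$, a probability $\PP$ on $\mathcal A^\Z$ invariant under the shift $S$, maps $\pi:\mathcal A^\Z\to\sigma$ and $\rho:\mathcal A^\Z\to\mathbb N$, and a constant $\gamma<1$ with the following properties.
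\begin{enumerate}[label={\bfseries (T\arabic*):},leftmargin=4em]
\item The one-sided factor of $(S,\PP)$ is a full branch Gibbs--Markov map.
\item We have $\pi\circ S=H_\sigma^\rho\circ\pi$ and $\PP(\rho>r)\le C\gamma^r$. The measure $\sum_{i\ge0}(H^i_\sigma\pi)_*(\PP|_{\rho>i})$ is a multiple of $\mu|_\sigma$. Both $\rho$ and $\tau=\sum_{i<\rho}R\circ H_\sigma^i\circ\pi$ depend only on the symbol $\omega_0$.
\item If $\omega_i=\omega_i'$ for $|i|\le r$, then $\pi\omega$ and $\pi\omega'$ are joined by an unstable and a stable line segment. These are not cut by singularities before time $\tau(\omega)$, and have length at most $C\gamma^r$ at times $0$ and $\tau(\omega)$.
\end{enumerate}
Let $\mathcal P$ be the transfer operator of the one-sided shift, and $\|\cdot\|$ the Lipschitz norm for its symbolic metric. Bounded distortion has two standard consequences. First, $\PP(E\cap E')\le C\,\PP(E)\PP(E')$ if $E$ depends on the coordinates $i\le0$ and $E'$ on the coordinates $i>0$. Second, $\|\mathcal P^rg\|\le C\|g\|_{L^1}$ if $g$ depends on the first $r$ coordinates only. Write $\tau_j=\sum_{i<j}\tau\circ S^i$ and $\bar\tau=\int\tau\d\PP$.

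\begin{thm}[Gou\"ezel \cite{Gou04}; see also {\cite[\S4]{BMT21}}]\label{thm:gouezel}
Assume \textbf{(T1)}. Let $\tau$ be a positive integer valued function of $\omega_0$ whose values have greatest common divisor $1$, with $\PP(\tau>n)=\OO(n^{-\beta})$ for some $1<\beta<2$. Then $U_ng=\sum_{j\ge0}\mathcal P^j(\one_{\tau_j=n}\,g)$ satisfies
\[ \Big\|U_ng-u_n\int g\d\PP\Big\|\le C(1+n)^{2-2\beta}\|g\|,\qquad u_n=\frac1{\bar\tau}+\frac1{\bar\tau^2}\sum_{i>n}\PP(\tau>i). \]
\end{thm}

\section{Dynamics near the periodic segments}\label{sec:local}

Let $\Lambda=\bigcup_il_i$ and $\delta(z)=\operatorname{dist}(z,\Lambda)$.

\subsection{Symmetries}

We have $f(-t)=f(t)$ and $f(t+\frac12)\equiv-f(t)$ mod $1$. Hence the isometries $(x,y)\mapsto(-x,y+\frac12)$ and $(x,y)\mapsto(x+\frac12,-y)$ commute with $H$. Both send $A_j$ to $A_{5-j}$ and so preserve $\sigma$. The group they generate permutes the $l_i$ transitively. Their product $\iota(x,y)=(\frac12-x,\frac12-y)$ preserves each $A_j$ and agrees with $H$ on $\Lambda$. It is convenient to work with
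\[ \hH=\iota\circ H, \]
which fixes $\Lambda$ pointwise. The orbits of a point under $H$ and $\hH$ have the same itinerary, the same visits to $\sigma$ and the same values of $\delta$.

The isometry $\mathcal T(x,y)=(-y,-x)$ satisfies $\mathcal TF\mathcal T=G^{-1}$, so $\mathcal TH\mathcal T=H^{-1}$. It preserves $\Lambda$ and maps $A_1,A_2,A_3,A_4$ onto the images under $H$ of $A_4,A_2,A_3,A_1$. Thus $z\mapsto\mathcal TH^nz$ preserves $\mu$, reverses the sequence $(\delta(H^iz))_{0\le i\le n}$, and changes the number of visits to $\sigma$ during $[0,n]$ by at most three.

Finally, list the coordinates of an $H$-orbit $(x_i,y_i)$ as $\zeta_{i-1/2}=x_i$ and $\zeta_i=y_i$. Then $\zeta_{t+1/2}=\zeta_{t-1/2}+f(\zeta_t)$ for $t\in\frac12\Z$. The coordinates $\xi_t$ of a tangent vector carried along the orbit obey $\xi_{t+1/2}=\xi_{t-1/2}\pm2\xi_t$, so that
\begin{equation}\label{eq:convex}
|\xi_{t+1/2}|+|\xi_{t-1/2}|\ge2|\xi_t|.
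\end{equation}
That is, $|\xi_t|$ is convex in $t$.

\subsection{Bounces and laps}

By symmetry it suffices to study $l_2$. Now let $(x_i,y_i)=\hH^iz$, and set $p_{i-1/2}=4x_i-1$ and $p_i=4y_i-2$. Then $l_2$ is the set $p_{-1/2}=p_0\in[0,1]$. From $x_{i+1}=\frac12-x_i-f(y_i)$ and $y_{i+1}=\frac12-y_i-f(\frac12-x_{i+1})$ we obtain, near $l_2$,
\begin{equation}\label{eq:particle}
p_{t+1/2}-2p_t+p_{t-1/2}=\begin{cases}4\max(-p_t,0),&t\in\Z,\\-4\max(p_t-1,0),&t\in\Z+\frac12.\end{cases}
\end{equation}
We view $p_t$ as the position of a particle with velocity $2(p_t-p_{t-1/2})$. There is a wall at $0$ which acts at integer times, and a wall at $1$ which acts at half-integer times. If the particle has overshot an acting wall by $a>0$, it receives a \emph{kick} which changes its velocity by $8a$ in the inward direction. Otherwise it moves freely. At each time, $\mu$ is $\frac1{32}$ times area in the position--velocity plane.

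A \emph{bounce} starts at time $t$ if the particle arrives with speed $v<1/100$ and is kicked at time $t$ but not at time $t-1$. Its overshoot then satisfies $0<a<v$. After the kick its velocity towards the wall is $v-8a$, so the overshoot at time $t+1$ is $v-7a$. If this is positive there is a second kick. Let $t+e$ be the time of the last kick, $b$ the overshoot at that time, and $v'$ the outgoing speed. Then
\begin{equation}\label{eq:bounce}
(e,b,v')=\begin{cases}(0,\ a,\ 8a-v),&7a>v,\\(1,\ v-7a,\ 7v-48a),&7a<v.\end{cases}
\end{equation}
In both cases $v/7<v'<7v$ and $0<b<v'$, so there is indeed no kick at time $t+e+1$. The particle reaches the opposite wall at time $t+k$ with overshoot $a'$, where $k\in\Z+\frac12$ is determined by
\begin{equation}\label{eq:flight}
a'=(k-e)v'-b-1\in(0,v').
\end{equation}
In particular $k-3<1/v'<k$. We call $[t,t+k)$ a \emph{lap} of \emph{length} $k$.

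\begin{lemma}\label{lem:laps}
For a sufficiently large constant $K_0$ the following hold.
\begin{enumerate}[(a)]
\item A lap of length $k\ge K_0$ is preceded and followed by laps along the same segment, with lengths in $[k/8,8k]$. Throughout the lap $C^{-1}\le k\delta\le C$. At time $u$ after its start, the particle is at distance $u/k+\OO(1/k)$ from the starting wall.
\item If $\delta(z)$ is sufficiently small, then time $0$ lies in a lap of length at least $K_0$.
\item A kick at time $t$ produces a visit to $\sigma$ at time $\lfloor t\rfloor+1$. There are no other visits during laps of length at least $K_0$.
\item If $H^iz\notin\sigma$ for $1\le i\le m$, then $\delta(z)\le C/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equation (\ref{eq:particle}) is invariant under $t\mapsto-t$, so (\ref{eq:bounce}) and (\ref{eq:flight}) also govern the motion backwards in time. This gives the claims on lengths and position. Except for boundedly many times at the ends of the lap, $\delta$ is a fixed multiple of the speed $v'$. The exceptional times are covered because $\hH$ is bi-Lipschitz and preserves $\Lambda$.

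(b) Successive overshoots at one wall satisfy $a_{t+1}+a_{t-1}=-6a_t$ when $a_t>0$, so three consecutive kicks are impossible. Hence at some time near $0$ the particle is in free flight. Its speed is $\OO(\delta(z))$ and almost surely non-zero. Follow this flight forwards and backwards, and apply (a).

(c) The symbol at time $i$ is $1$ if there is a kick at time $i$, and $4$ if there is a kick at time $i+\frac12$. Otherwise it is $3$. The symbol $2$ does not occur near $l_2$.

(d) The points $z,\dots,H^{m-1}z$ all lie in $A_2$ or all lie in $A_3$. By symmetry assume the latter, and let $m\ge2$. On $A_3$ we have $\hH(x,y)=(x+2d,y+2d)$ mod $1$, where $d=y-x-\frac14$ is conserved. Moreover $y\in(\frac12,1)$ and $x+2d\in(0,\frac12)$ mod $1$ there. The $m$ points $y+2di$ stay in an open half circle, which forces $\operatorname{dist}(2d,\Z)\le1/(2m-2)$. So $z$ is within $C/m$ of the square $[0,\frac12]\times[\frac12,1]$, and within $C/m$ of one of the lines $y=x+\frac14$, $y=x+\frac34$. These lines cross the square in $l_2$ and $l_1$.
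\end{proof}

\subsection{Distribution of lap lengths}

We follow the images of line segments, a piecewise linear form of the standard pair technique \cite{CM06}.

\begin{definition}
An \emph{$m$-segment} is a line segment $W\subset\{(a,v):0<a<v\}$ lying on a line $v=v_0+\eta a$ with $|\eta|\le2v_0$ and $|1/v_0-m|\le3$. It is \emph{full} if it joins $a=0$ to $a=v$. We write $|W|$ for the length of its projection to the $a$-axis, and $P_W$ for normalised length on $W$.
\end{definition}

For a large constant $C_0$, put
\[ q_\pm(m,k)=\Big(1\pm\frac{C_0}{m}\Big)\frac{7m}{48k^2}\,\one\{m/7\mp C_0\le k\le7m\pm C_0\}. \]

\begin{lemma}\label{lem:chain}
Take $C_0$, and then $K_0$, sufficiently large. Let $W$ be an $m$-segment with $m\ge K_0$. Divide it into pieces according to $e$ and the length $k$ of the next lap.
\begin{enumerate}[(a)]
\item On each piece the map $(a,v)\mapsto(a',v')$ is affine and multiplies $|\cdot|$ by at least $k$. The image is a $k$-segment. At most four of the images are not full.
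\item Suppose that $W$ is full, $k_0=m$ and $k_1,\dots,k_j\ge K_0$. The $P_W$-probability that the next $j$ laps have lengths $k_1,\dots,k_j$ lies between $\prod_{i=1}^jq_-(k_{i-1},k_i)$ and $\prod_{i=1}^jq_+(k_{i-1},k_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:bounce}), along $W$ the derivative $\mathrm dv'/\mathrm da$ equals $8-\eta$ if $e=0$, and $-48+7\eta$ if $e=1$. In both cases $\mathrm db/\mathrm dv'\in(0,1)$. By (\ref{eq:flight}) the image of a piece has slope $\eta'$ with
\[ 1/\eta'=k-e-\mathrm db/\mathrm dv'\in(k-2,k). \]
So the expansion is at least $7(k-2)\ge k$. The intercept $v_0'=v'-\eta'a'$ lies between $(1-\eta')v'$ and $v'$. Together with $k-3<1/v'<k$, this gives $|1/v_0'-k|\le3$ and $\eta'\le2v_0'$. For each $e$, the pieces partition a subsegment of $W$. Every piece other than the two extreme ones has both ends on $\{a'=0\}\cup\{a'=v'\}$, so its image is full. This proves (a).

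Now let $W$ be full. Then $1/v=m+\OO(1)$ on $W$, and $|W|=m^{-1}(1+\OO(1/m))$. For each $e$, the quantity $1/v'$ sweeps out an interval with endpoints $m/7+\OO(1)$ and $7m+\OO(1)$. So no piece has $k\notin[m/7-C_0,7m+C_0]$, while for $k\in[m/7+C_0,7m-C_0]$ there is one piece for each $e$ and both images are full.

A full image has $v'$-length $\eta'v_0'/(1-\eta')=k^{-2}(1+\OO(1/k))$. Dividing by $|\mathrm dv'/\mathrm da|\cdot|W|$, the corresponding piece has probability
\[ \frac{m}{8k^2}\big(1+\OO(1/m)\big)\quad(e=0),\qquad\qquad\frac{m}{48k^2}\big(1+\OO(1/m)\big)\quad(e=1). \]
Since $\frac18+\frac1{48}=\frac7{48}$, part (b) follows by induction on $j$. For the lower bound we discard the images which are not full. For the upper bound we extend them to full $k$-segments carrying the same constant density.
\end{proof}

Foliate the bounce states by the full segments $v=1/m$. Then $\mu$ gives them the weight $\frac1{32}v\d v=\frac1{32}m^{-3}\d m$, and $\int m^{-3}q_\pm(m,k)\d m=k^{-3}(1+\OO(1/k))$. Fix a segment $l_i$, a time $t_0$ and large lengths $k_0,\dots,k_j$. By Lemma \ref{lem:chain}, the set of points which perform laps of these lengths along $l_i$, starting at time $t_0$, has measure between the two numbers
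\begin{equation}\label{eq:cylinder}
\frac{1\pm C/k_0}{32\,k_0^3}\prod_{r=1}^jq_\pm(k_{r-1},k_r).
\end{equation}
We will also use the moments
\begin{equation}\label{eq:moment}
\frac7{48}\int_{1/7}^7Y^{\chi-1}\d Y=\frac7{48}\,\frac{7^\chi-7^{-\chi}}{\chi}<1\qquad(|\chi|<1),
\end{equation}
whose value at $\chi=0$ is $\theta$.

\section{Correlations carried by trapped orbits}\label{sec:trapped}

From now on we fix $\alpha\in(0,1)$ and put
\[ \eps=(1-\alpha)/10,\qquad N=\lceil C_*\log n\rceil, \]
where $C_*$ is a large constant depending only on $\alpha$. We may assume that $n$ is large. Let $E_{n,j}$ be the set of points for which $[0,n]$ is covered by $j+1$ consecutive laps, each meeting $[0,n]$ and each of length at least $n^\eps$. Put $E_n=\bigcup_{j\le2N}E_{n,j}$.

\begin{prop}\label{prop:trapped}
There is $\lambda<1$, independent of $C_*$, such that $\mu(E_{n,j})\le C\lambda^j/n$ for $j\le2N$. For all $\varphi,\psi\in C^\alpha$,
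\[ \int_{E_n}(\varphi\circ H^n)\,\psi\d\mu=\frac\kappa n\sum_{i=1}^4\int\varphi\circ H^n\d\nu_i\int\psi\d\nu_i+\OO\big(\|\varphi\|_\alpha\|\psi\|_\alpha\,n^{-1-\alpha}\big). \]
\end{prop}

\begin{proof}
Since $\varphi\circ H^n=(\varphi\circ\iota^n)\circ\hH^n$, we may replace $H$ by $\hH$. We treat the laps along one segment $l$, write $\bar\varphi,\bar\psi$ for the averages over $l$, and assume $\|\varphi\|_\alpha,\|\psi\|_\alpha\le1$.

\emph{No bounces.} Consider the points whose position $p_0$ and signed velocity $v$ satisfy $0<p_0<1$ and $0<p_0+nv<1$. They move freely during $[0,n]$ and belong to $E_{n,0}$. For any other point $z$ of $E_{n,0}$, either $z$ or $\hH^nz$ is within $C/n$ of an endpoint of $l$, so such points have measure $\OO(n^{-2})$. On the first set $\mathrm d\mu=(32n)^{-1}\d p_0\d p_n$ and $\delta\le C/n$. Hence $E_{n,0}$ contributes
\begin{equation}\label{eq:zero}
\frac{\bar\varphi\bar\psi}{32n}+\OO(n^{-1-\alpha}).
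\end{equation}

\emph{Reduction to an integral.} Let $1\le j\le2N$. Denote the bounce times by $\mathbf t=(t_0,\dots,t_{j+1})$, so that $t_0\le0<t_1$ and $t_j\le n<t_{j+1}$. Fix one of the two choices for the wall hit at time $t_1$. Then $\mathbf t$ lies in a fixed translate of $\Z^{j+2}$. For any increasing real vector $\mathbf t$ define
\[ m_i=t_{i+1}-t_i,\qquad m_*=\min_im_i,\qquad Y_i=\frac{m_{i-1}}{m_i},\qquad s=\frac{t_1}{m_0},\qquad s'=\frac{n-t_j}{m_j}, \]
and
\[ w(\mathbf t)=\frac1{32\,m_0^3}\prod_{i=1}^j\frac{7m_{i-1}}{48\,m_i^2}. \]
Let $\psi[s]$ be the value of $\psi$ at the point of $l$ whose $p$-distance from the wall hit at time $t_1$ is $s$. Define $\varphi[s']$ in the same way, using the wall hit at time $t_j$.

We compare two functions on $\mathbb R^{j+2}$. The first, $g$, is constant on the unit cube centred at each lattice point. Its value there is the integral of $(\varphi\circ\hH^n)\psi$ over the points of $E_{n,j}$ having those bounce times. Thus $\int g\d\mathbf t$ is the quantity we want. The second is
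\[ g_0=w\,\psi[s]\,\varphi[s']\,\one_\Omega,\qquad\Omega=\{s,s'\in[0,1],\ Y_1,\dots,Y_j\in[\tfrac17,7]\}. \]

Let $\alpha'=\alpha/(1-\eps)<1$. By (\ref{eq:moment}) we can fix $D>7$ with
\[ \lambda:=\frac7{48}\int_{1/D}^DY^{\alpha'-1}\d Y<1. \]
Put $\Omega^+=\{s,s'\in[-1,2],\ Y_i\in[1/D,D]\}$. On a unit cube which meets $\Omega^+$ and has large $m_*$, each of $s,s',Y_i$ varies by $\OO(1/m_*)$, and $\log w$ varies by $\OO(j/m_*)$. Note that $j/n^\eps\to0$. So (\ref{eq:cylinder}) shows that $|g|$ and $|g_0|$ are at most $2w\one_{\Omega^+}$. Together with Lemma \ref{lem:laps}(a), it also gives
\begin{equation}\label{eq:regular}
|g-g_0|\le Cj\,m_*^{-\alpha}\,w\,\one_{\Omega^+}
\end{equation}
outside the two regions where
\begin{enumerate}[(i)]
\item $m_*\le n^\eps+1$, or
\item one of $s,s',Y_1,\dots,Y_j$ is within $C/m_*$ of an endpoint of its range in $\Omega$.
\end{enumerate}

\emph{The main term.} First change variables to $(s,m_0,Y_1,\dots,Y_j)$. In absolute value,
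\[ w\d\mathbf t=\frac1{32}\d s\d(1/m_0)\prod_{i=1}^j\frac7{48}\d Y_i. \]
With $Z_i=(Y_1\cdots Y_i)^{-1}=m_i/m_0$ we have
\[ n/m_0=s+Z_1+\dots+Z_{j-1}+s'Z_j. \]
For fixed $s$ and $Y_1,\dots,Y_j$, therefore, $\mathrm d(1/m_0)=Z_j\d s'/n$. This gives
\begin{equation}\label{eq:product}
w\d\mathbf t=\frac1{32n}\d s\d s'\prod_{i=1}^j\frac{7\d Y_i}{48\,Y_i}.
\end{equation}
The region $\Omega$ corresponds to the whole of $[0,1]^2\times[\frac17,7]^j$, so
\[ \int g_0\d\mathbf t=\frac{\theta^j\bar\varphi\bar\psi}{32n}. \]
Also $\int_{\Omega^+}w\d\mathbf t\le C\lambda^j/n$. Taking $\varphi=\psi=1$, this proves the bound on $\mu(E_{n,j})$.

\emph{The error.} Let $\Theta=\max_im_i/m_*\ge1$, a function of $Y_1,\dots,Y_j$ alone. On $\Omega^+$ we have $n\le4j\max_im_i$, so $1/m_*\le4j\Theta/n$. Moreover $\Theta^{\alpha'}\le\sum_{i,i'}(m_i/m_{i'})^{\alpha'}$. Each term of this sum is a product of powers $Y_r^\chi$ with $\chi\in\{0,\pm\alpha'\}$, and each such power integrates to at most $\lambda$. Hence
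\begin{equation}\label{eq:Theta}
\int_{[1/D,D]^j}\Theta^{\alpha'}\prod_{i=1}^j\frac{7\d Y_i}{48\,Y_i}\le(j+1)^2\lambda^j.
\end{equation}
By (\ref{eq:product}) and (\ref{eq:Theta}), the right side of (\ref{eq:regular}) integrates to $\OO(j^4\lambda^jn^{-1-\alpha})$.

On region (i) we have $1\le(Cj\Theta n^{\eps-1})^{\alpha'}$. As $(1-\eps)\alpha'=\alpha$, this region contributes $\OO(j^3\lambda^jn^{-1-\alpha})$.

For region (ii), fix all but one of the variables $s,s',Y_1,\dots,Y_j$. As the remaining one moves over its range in $\Omega^+$, the value of $\Theta$ changes by a bounded factor. The values within $C/m_*$ of an endpoint therefore form a set of length at most $C\min(1,j\Theta/n)\le C(j\Theta/n)^\alpha$. By (\ref{eq:Theta}), each of the $j+2$ variables contributes $\OO(j^3\lambda^jn^{-1-\alpha})$.

Altogether,
\[ \int g\d\mathbf t=\frac{\theta^j\bar\varphi\bar\psi}{32n}+\OO(j^4\lambda^jn^{-1-\alpha}). \]
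Sum over the two walls and over $1\le j\le2N$, and add (\ref{eq:zero}). For large $C_*$ we have $1+2\sum_{j=1}^{2N}\theta^j=\frac{1+\theta}{1-\theta}+\OO(1/n)$, and the result follows.
\end{proof}

\section{Infrequently returning orbits}\label{sec:infrequent}

As in \cite{Mar04,CZ08,MSW23}, we single out the orbits which rarely visit $\sigma$. Let
\[ B_n=\big\{z:\#\{0\le i\le n:H^iz\in\sigma\}\le N\big\}. \]

\begin{prop}\label{prop:infrequent}
$\mu(B_n\triangle E_n)=\OO(n^{-2+9\eps})$.
\end{prop}

The main point is that an orbit which starts away from $\Lambda$ is unlikely to come very close to it within $N$ visits. Put $L=n^{3\eps}$ and $h=n^{1-\eps}$. Say that a bounce \emph{descends} if it begins a run of consecutive laps, all of length at least $L$, the last of which has length at least $h$.

\begin{lemma}\label{lem:descend}
Let $W$ be an $m$-segment with $L/10\le m\le2L$ and $|W|\ge n^{-10}$. Then
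\[ P_W(\text{the bounce descends})\le C(L/h)^{2-\eps}. \]
\end{lemma}

\begin{proof}
As $m\to\infty$, the sum $\sum_kq_+(m,k)(k/m)^{2-\eps}$ tends to the integral (\ref{eq:moment}) with $\chi=1-\eps$. So it is at most some $\lambda_1<1$ for all large $m$. By Lemma \ref{lem:chain}(b) and Markov's inequality, on a full $m'$-segment with $m'\ge L$ the probability of descending is at most
\begin{equation}\label{eq:fullDescend}
\sum_{j\ge1}\lambda_1^j\,(m'/h)^{2-\eps}\le C(m'/h)^{2-\eps}.
\end{equation}
Now follow the pieces of $W$ for $r=\lceil7/\eps\rceil$ laps, discarding any piece which performs a lap shorter than $L$. All these laps have length at most $2\cdot8^rL<h$. Stop a piece as soon as its image is full, and apply (\ref{eq:fullDescend}) to it with $m'\le2\cdot8^rL$. By Lemma \ref{lem:chain}(a), at most $4^r$ pieces are never stopped, and each has $|\cdot|\le L^{-r}\le n^{-21}$. Their total probability is $\OO(n^{-11})$.
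\end{proof}

\begin{lemma}\label{lem:reentry}
Let $X_n$ be the set of points $z$ which visit $\sigma$ at most $N+3$ times during $[0,n]$, and for which there are $0\le i<i'\le n$ with $\delta(H^iz)\ge n^{-2\eps}$ and $\delta(H^{i'}z)\le n^{-1+\eps/2}$. Then $\mu(X_n)=\OO(n^{-2+9\eps})$.
\end{lemma}

\begin{proof}
For $t\in\frac12\Z\cap[0,n]$, let $G_t$ be the set of points which visit $\sigma$ at most $N+3$ times during $[0,t]$ and start a bounce at time $t$ with incoming speed in $[1/L,9/L]$. Different bounces produce different visits, so
\begin{equation}\label{eq:count}
\sum_t\one_{G_t}\le N+4.
\end{equation}

Let $z\in X_n$. By Lemma \ref{lem:laps}, time $i'$ lies in a lap of length at least $h$, while time $i$ lies in no lap of length at least $L/8$. Trace the laps backwards from time $i'$ to the first one shorter than $L$. Its length is at least $L/8$, so it ends at some time $t\in(i,i']$, and its speed lies in $[1/L,9/L]$. Thus $z\in G_t$ and the bounce at time $t$ descends.

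Fix $t$. Foliate the torus at time $-n$ by vertical circles, and cut these wherever $\zeta_u\in\{0,\frac12\}$ for some $u\in[-n,t)$. On each piece the state at time $t$ is an affine function, and the number of visits during $[0,t]$ is constant. The remaining condition defining $G_t$ places the state at time $t$ in a polygon $\{0<a<v,\ 1/L\le v\le9/L\}$, one for each $l_i$. Cutting along the boundaries of these polygons, we partition $G_t$ into line segments $W$, viewed at time $t$. By Fubini's theorem the conditional measures are the $P_W$.

The tangent vector to such a segment has $\xi_{-n-1/2}=0$, so by (\ref{eq:convex}) the sequence $|\xi_u|$ is increasing. This has two consequences.

First, consider the free flight which ends at time $t$. It belongs to a lap of length $k>1/v$, and begins after time $-n$. During the flight the variation of $p_u$ along $W$ is affine in $u$ and increasing in modulus. It therefore keeps its sign over the last $k-2$ units of time, which gives $|\mathrm dv/\mathrm da|\le1/(k-2)$. So $W$ is an $m$-segment with $L/10\le m\le2L$.

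Second, $W$ is no longer at earlier times than at time $t$, up to a constant factor. If $|W|<n^{-10}$, then each of its points passes within $Cn^{-10}$ of one of the $\OO(n)$ lines along which we cut. Such segments therefore have total measure $\OO(n^{-9})$.

Apply Lemma \ref{lem:descend} to the other segments and sum over $t$ using (\ref{eq:count}):
\[ \mu(X_n)\le C(N+4)(L/h)^{2-\eps}+\OO(n^{-8}). \]
Since $(L/h)^{2-\eps}=n^{-2+9\eps-4\eps^2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infrequent}]
By Lemma \ref{lem:laps}(c), a point of $E_{n,j}$ visits $\sigma$ between $j-1$ and $2j+4$ times during $[0,n]$. So $E_n\setminus B_n$ is contained in the union of the $E_{n,j}$ with $N/3\le j\le2N$. By Proposition \ref{prop:trapped}, its measure is $\OO(\lambda^{N/3}/n)=\OO(n^{-2})$ for large $C_*$.

Let $z\in B_n\setminus E_n$. If $\delta(H^iz)<n^{-2\eps}$ for all $0\le i\le n$, then Lemma \ref{lem:laps} puts $z$ in some $E_{n,j}$, and $j\le N+1$. This is excluded, so $\delta(H^iz)\ge n^{-2\eps}$ for some $i\in[0,n]$. On the other hand, $z$ avoids $\sigma$ for at least $n/(2N)$ consecutive times in $[1,n]$. By Lemma \ref{lem:laps}(d), $\delta(H^{i'}z)\le CN/n\le n^{-1+\eps/2}$ for some $i'\in[0,n]$. If $i<i'$ then $z\in X_n$, and if $i>i'$ then $\mathcal TH^nz\in X_n$. Lemma \ref{lem:reentry} completes the proof.
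\end{proof}

\section{Decay of correlations for the OTM}\label{sec:decay}

\subsection{Frequently returning orbits}

For observables of mean zero, the orbits outside $B_n$ cancel to high order. The proof splits an orbit at its returns to the base of the tower, as in \cite{Gou04,BMT21}. Centring both observables takes the place of the support condition used there.

\begin{prop}\label{prop:renewal}
If $\varphi,\psi\in C^\alpha$ have mean zero, then
\[ \Big|C_n(\varphi,\psi)-\int_{B_n}(\varphi\circ H^n)\,\psi\d\mu\Big|\le Cn^{-2+\eps}\|\varphi\|_\infty\|\psi\|_\infty+Cn^{-4}\|\varphi\|_\alpha\|\psi\|_\alpha. \]
\end{prop}

\begin{proof}
Normalise so that $\|\varphi\|_\infty=\|\psi\|_\infty=1$.

\emph{Tails.} By Lemma \ref{lem:laps}(d),
\[ \sum_{i\ge m}\mu(z\in\sigma:R(z)>i)=\mu(z:H^iz\notin\sigma\text{ for }1\le i\le m)\le C/m. \]
The summands decrease, so $\mu(z\in\sigma:R(z)>m)=\OO(m^{-2})$. If $\tau>n$ and $\rho\le N$, then one of the return times making up $\tau$ exceeds $n/N$. So \textbf{(T2)} gives
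\[ \PP(\tau>n)\le C\gamma^N+C(N/n)^2=\OO(n^{-\beta}),\qquad\beta:=2-\eps/3. \]
A union bound then gives
\begin{equation}\label{eq:sumTail}
\PP(\tau_j\ge a)\le Cj^3(1+a)^{-\beta}\qquad(j\ge1,\ a\ge0).
\end{equation}

\emph{The tower.} Let $\Delta=\{(\omega,\ell):0\le\ell<\tau(\omega)\}$, with measure $\mu_\Delta=\bar\tau^{-1}\,\PP\times\text{counting}$ and tower map $H_\Delta$. The map $(\omega,\ell)\mapsto H^\ell\pi\omega$ intertwines $H_\Delta$ with $H$ and sends $\mu_\Delta$ to $\mu$. We use it to lift $\varphi$, $\psi$ and $B_n$ to $\Delta$. Let $J$ be the number of visits to the base $\ell=0$ at times $1,\dots,n$. Splitting according to the time $a$ of the first such visit, we have for $j\ge1$
\begin{equation}\label{eq:J}
\mu_\Delta(J=j)\le C\sum_{a=1}^n\PP(\tau\ge a)\,\PP(\tau_j>n-a)\le Cj^3n^{-\beta}.
\end{equation}
Each visit to the base is a visit to $\sigma$, so $B_n\setminus\{J=0\}\subset\{1\le J\le N\}$. The column over $\omega$ contains exactly $\rho(\omega)$ visits to $\sigma$, so $\{J=0\}\setminus B_n\subset\{\rho>N\}$. By H\"older's inequality the last set has measure at most $\|\tau\|_{L^{3/2}}\PP(\rho>N)^{1/3}=\OO(n^{-2})$ for large $C_*$. Hence $\mu_\Delta(B_n\triangle\{J=0\})=\OO(N^4n^{-\beta})$, and it remains to bound
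\[ \int_{J\ge1}(\varphi\circ H_\Delta^n)\,\psi\d\mu_\Delta. \]

\emph{Truncation.} By \textbf{(T3)} and (\ref{eq:convex}), if $\omega$ and $\omega'$ agree for $|i|\le r$, then $H^\ell\pi\omega$ and $H^\ell\pi\omega'$ are within $C\gamma^r$ of each other for all $0\le\ell<\tau(\omega)$. Choose $r=\OO(\log n)$ with $\gamma^{\alpha r}\le n^{-4}$. On each level $\ell$, replace $\varphi$ and $\psi$ by their conditional expectations given $\omega_{-r},\dots,\omega_r$. This costs $Cn^{-4}\|\varphi\|_\alpha\|\psi\|_\alpha$, preserves the integral over each level, and does not increase the supremum norms. By (\ref{eq:J}), the part $1\le J\le2r$ contributes $\OO(r^4n^{-\beta})$.

\emph{The part $J>2r$.} For $a,c\ge0$ define functions of $\omega_{-r},\dots,\omega_r$ by
\begin{align*}
\psi_a(\omega)&=\sum_{\ell<\tau(\omega)}\psi(\omega,\ell)\,\one\{\tau_{r+1}(\omega)-\ell=a\},\\
\varphi_c(\omega)&=\sum_{\ell<\tau(\omega)}\varphi(\omega,\ell)\,\one\{\tau_r(S^{-r}\omega)+\ell=c\}.
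\end{align*}
Each sum has at most one non-zero term. By (\ref{eq:sumTail}),
\begin{equation}\label{eq:L1}
\|\psi_a\|_{L^1}\le Cr^3(1+a)^{-\beta},\qquad\|\varphi_c\|_{L^1}\le Cr^3(1+c)^{-\beta}.
\end{equation}
Regard these as functions of the first $2r+1$ coordinates of the one-sided shift. When $J=j>2r$, the blocks of symbols on which $\psi$ and $\varphi\circ H_\Delta^n$ depend are disjoint, with $j-2r-1$ symbols between them. Let $b$ be the time taken by those intermediate symbols. Summing over $j$ gives
\begin{equation}\label{eq:conv}
\bar\tau\int_{J>2r}(\varphi\circ H_\Delta^n)\,\psi\d\mu_\Delta=\sum_{a+b+c=n}\int U_b(\mathcal P^{2r+1}\psi_a)\,\varphi_c\d\PP.
\end{equation}

Suppose first that the values of $\tau$ have greatest common divisor $1$. Put $x_a=\int\psi_a\d\PP$ and $y_c=\int\varphi_c\d\PP$. We have $\|\mathcal P^{2r+1}\psi_a\|\le C\|\psi_a\|_{L^1}$ and $1<2\beta-2<\beta$. So Theorem \ref{thm:gouezel} and (\ref{eq:L1}) show that (\ref{eq:conv}) equals
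\[ (x*u*y)_n+\OO(r^6n^{2-2\beta}), \]
where $*$ denotes convolution. The sequence $u$ consists of the partial sums of a sequence which is $\OO(b^{-\beta})$. It therefore suffices to show that
\begin{equation}\label{eq:triangle}
\sum_{a+c\le m}x_ay_c=\OO(r^6m^{2-2\beta})
\end{equation}
uniformly in $m\ge1$. The observables have mean zero, so $\sum_ax_a=\sum_cy_c=0$. By (\ref{eq:L1}), the partial sums of $x$ and of $y$ up to index $i$ are then $\OO(r^3(1+i)^{1-\beta})$. The terms of (\ref{eq:triangle}) with $a,c\le m/2$ form a product of two such partial sums, which is $\OO(r^6m^{2-2\beta})$. The terms with $a>m/2$ contribute at most
\[ Cr^6m^{-\beta}\sum_{i\le m/2}(1+i)^{1-\beta}\le Cr^6m^{2-2\beta}, \]
and likewise for $c>m/2$. This proves (\ref{eq:triangle}).

Now suppose that the greatest common divisor is $d>1$. Then $U_b=0$ unless $d$ divides $b$, and Theorem \ref{thm:gouezel} applies to $\tau/d$. The restriction of $\mu_\Delta$ to the levels in one residue class mod $d$ projects to an absolutely continuous $H^d$-invariant measure. Since $H^d$ is ergodic by Theorem \ref{thm:msw}, this measure is a multiple of $\mu$. Hence $x_a$ and $y_c$ sum to zero over each residue class. Split (\ref{eq:conv}) according to $a$ mod $d$, which determines $c$ mod $d$, and apply the preceding argument to each of the $d$ sums.

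Finally, $r^6n^{2-2\beta}$, $r^4n^{-\beta}$ and $N^4n^{-\beta}$ are all $\OO(n^{-2+\eps})$.
\end{proof}

\subsection{Proofs of the main results}

Note that $-2+9\eps=-1-\alpha-\eps$. For $\varphi,\psi$ of mean zero, Propositions \ref{prop:infrequent} and \ref{prop:renewal} combine to give
\begin{equation}\label{eq:reduction}
\Big|C_n(\varphi,\psi)-\int_{E_n}(\varphi\circ H^n)\,\psi\d\mu\Big|\le Cn^{-1-\alpha-\eps}\|\varphi\|_\infty\|\psi\|_\infty+Cn^{-4}\|\varphi\|_\alpha\|\psi\|_\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subtracting the means changes neither $C_n$ nor $Q_n$. The estimate then follows from (\ref{eq:reduction}) and Proposition \ref{prop:trapped}.

For optimality, choose $\varphi\in C^\infty$ and $\psi\in C^\alpha$ of mean zero, with $\varphi=1$ and $\psi=\delta^\alpha$ near $\Lambda$. Then $Q_n(\varphi,\psi)=0$. For large $n$ we have $(\varphi\circ H^n)\psi=\delta^\alpha\ge0$ on $E_n$. Consider the freely moving points near $l_2$ with $p_0\in[\frac14,\frac13]$ and $p_n\in[\frac23,\frac34]$. They lie in $E_{n,0}$, have measure $1/(32\cdot144\,n)$, and satisfy $\delta\ge1/(Cn)$. So the integral in (\ref{eq:reduction}) is at least $n^{-1-\alpha}/C$, while the error is $\OO(n^{-1-\alpha-\eps})$.
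\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
Let $\psi\in C^\alpha$ with $\alpha<1$. We must show that $nC_n(\varphi,\psi)-\kappa Q_n(\varphi,\psi)\to0$ uniformly over $\varphi$ with mean zero and $\|\nabla\varphi\|_{L^2}\le1$. Write $\varphi=\varphi'+\varphi''+\varphi'''$, where the parts carry the Fourier modes with $|k|\le n^{1/2}$, with $n^{1/2}<|k|\le n^2$, and with $|k|>n^2$ respectively. The Cauchy--Schwarz inequality gives
\[ \|\varphi'\|_\alpha\le Cn^{\alpha/2},\qquad\|\varphi''\|_\alpha\le Cn^2,\qquad\|\varphi''\|_\infty\le C\sqrt{\log n},\qquad\|\varphi'''\|_{L^2}\le n^{-2}. \]
The Sobolev $W^{3/4,2}$ norms of $\varphi''$ and $\varphi'''$ are $\OO(n^{-1/8})$. By the trace theorem, so are their $L^1$ norms on every closed line of slope $\pm1$.

Thus $Q_n(\varphi''+\varphi''',\psi)=\OO(n^{-1/8})$ and $C_n(\varphi''',\psi)=\OO(n^{-2})$. Theorem \ref{thm:main} gives $nC_n(\varphi',\psi)-\kappa Q_n(\varphi',\psi)=\OO(n^{-\alpha/2})$. By (\ref{eq:reduction}), it remains to show that $\int_{E_n}|\varphi''|\circ H^n\d\mu=o(1/n)$.

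Let $r=n^{-15/16}$. The trace bound gives $\int_{\delta\le r}|\varphi''|\d\mu\le Crn^{-1/8}=Cn^{-17/16}$. Proposition \ref{prop:trapped}, applied to the observables $\delta^\alpha$ and $1$, gives $\int_{E_n}\delta^\alpha\circ H^n\d\mu=\OO(n^{-1-\alpha})$. So the part of $E_n$ on which $\delta\circ H^n>r$ has measure $\OO(n^{-1-\alpha/16})$, and contributes $\OO(n^{-1-\alpha/16}\sqrt{\log n})$. This proves the first claim.

The second follows because $H^n_*\nu_i=\iota^n_*\nu_i$ and $\iota$ is an isometry. The limit is finite by the trace theorem. It vanishes only if the singular measure $\sum_i\langle\psi\rangle_i\nu_i$ is a multiple of $\mu$, hence zero.
\end{proof}

\section{Final remarks}\label{sec:final}

The remainder in Theorem \ref{thm:main} is summable. Summing over $n$, we find that for a H\"older observable $\varphi$ of mean zero,
\[ \int\Big(\sum_{i<n}\varphi\circ H^i\Big)^2\d\mu=\kappa\Big[\big(\langle\varphi\rangle_1+\langle\varphi\rangle_2\big)^2+\big(\langle\varphi\rangle_3+\langle\varphi\rangle_4\big)^2\Big]\,n\log n+\OO(n). \]
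So an observable such as $\cos2\pi y$ has correlations of exact order $1/n$, and yet the variance of its Birkhoff sums grows at most linearly.

For Lipschitz observables, Theorem \ref{thm:main} gives a remainder $\OO(n^{-s})$ for every $s<2$. We have not determined its exact order. The moment (\ref{eq:moment}) equals $1$ at $\chi=1$, which suggests the order $n^{-2}\log n$.

The only dynamical input taken from \cite{MSW23} is Theorem \ref{thm:msw}; in particular the bound $\OO(1/n)$ is recovered rather than assumed. The proof of Proposition \ref{prop:renewal} uses just a tower with exponential tails, a quadratic tail for $R$, contraction during excursions, and mixing. It may therefore help in finding the leading term for general observables on stadia and linked twist maps. There one would need analogues of Propositions \ref{prop:trapped} and \ref{prop:infrequent}, which for the OTM rest on the exact bounce rule (\ref{eq:bounce}).

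\end{document}
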